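# A short proof of the Huang–Liang error bound for the G-equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Liang proved that a monotone scheme for Peng's $G$-equation converges at rate $h^{\beta/6}$ for $\beta$-Hölder data. We prove this in about a page, with a smaller constant that is explicit in every dimension. We compare one step of the scheme with one step of the exact flow, and smooth only in space. The non-degenerate part of their theorem then follows in a few lines from the Evans–Krylov estimate, which they quote. We also prove that estimate from the maximum principle, without a Harnack inequality.

## 1. Results

### Setting

Let $\hat{\mathbb E}$ be a sublinear expectation. Let $X,Y$ be random vectors in $\mathbb R^d$ with $\hat{\mathbb E}[X]=\hat{\mathbb E}[-X]=0$. No independence is assumed. Put
$$M_q=\hat{\mathbb E}|X|^q,\qquad \sigma=M_2^{1/2},\qquad m=M_3^{1/3}<\infty,\qquad \mu=(\hat{\mathbb E}|Y|^2)^{1/2}<\infty,$$
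$$G(p,A)=\hat{\mathbb E}\big[p\cdot Y+\tfrac12AX\cdot X\big].$$
Write $\|\cdot\|$ for the supremum norm and $[\cdot]_\beta$ for the Hölder seminorm.

We start, as Huang and Liang [HL] do, from Peng's description of the solution [P, Propositions 4.2 and 4.8, Corollary 4.10]. Under some sublinear expectation $\tilde{\mathbb E}$ there is a pair $(\xi,\zeta)$ with finite moments and the same function $G$, such that for an independent copy $(\xi',\zeta')$,
$$(\sqrt s\,\xi+\sqrt t\,\xi',\ s\zeta+t\zeta')\overset d=(\sqrt{s+t}\,\xi,\ (s+t)\zeta),\qquad s,t\ge0. \tag{1}$$
Independence means that the expectation over the primed variables is taken first. Thus
$$P_tf(x)=\tilde{\mathbb E}f(x+\sqrt t\,\xi+t\zeta)$$
is a semigroup. The viscosity solution of $u_t=G(Du,D^2u)$, $u(0)=\phi$, is $u(t)=P_t\phi$. Hölder data are covered by uniform approximation with Lipschitz data.

Fix $T\ge1$ and a step $h\in(0,1)$, called $\Delta$ in [HL]. The scheme is
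$$u^h(t)=S^{\lfloor t/h\rfloor}\phi,\qquad Sf(x)=\hat{\mathbb E}f(x+\sqrt h\,X+hY).$$

**Theorem 1.** *If $[\phi]_\beta\le C_\phi$ with $\beta\in(0,1]$, then on $[0,T]\times\mathbb R^d$*
$$|u-u^h|\le 6\,C_\phi\,(dT)^{\beta/2}(m+\mu)^\beta\,h^{\beta/6}.$$

This contains parts (i) and (ii) of [HL, Theorem 1.3], and does not need their assumption that $\phi$ is bounded below. For $d=T=1$ our constant is at most $6C_\phi(m^\beta+\mu^\beta)$. Theirs is
$$2124\,C_\phi(1+m^\beta+\mu^\beta)(1+m^2+m^3+\mu+\mu^2).$$

**Theorem 2.** *Let $\phi$ be bounded with $[\phi]_1\le C_\phi$. Suppose that $-\hat{\mathbb E}[-(e\cdot X)^2]\ge\underline\sigma^2>0$ for every unit vector $e$. Then there are $\alpha=\alpha(d,\underline\sigma,\sigma)\in(0,1)$ and $C=C(d,\underline\sigma,\sigma,\mu,T)$ such that $u\in C_b^{1+\alpha/2,2+\alpha}([\tau,T]\times\mathbb R^d)$ for every $\tau>0$,*
$$\|D^2u(t)\|\le CC_\phi t^{-1/2},\qquad [D^2u(t)]_\alpha\le CC_\phi t^{-(1+\alpha)/2}\qquad(0<t\le T), \tag{2}$$
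*and on $[0,T]\times\mathbb R^d$*
$$|u-u^h|\le CC_\phi(1+M_{2+\alpha})\,h^{\alpha/2}. \tag{3}$$
*Together with Theorem 1, this gives the rate $h^{\max\{\alpha/2,1/6\}}$.*

This is part (iii) of their theorem in corrected form. The printed version is false in three respects, as Section 5 shows:

- It asserts regularity uniformly down to $t=0$.
- It assumes only $-\hat{\mathbb E}[-|X|^2]>0$. This is our hypothesis when $d=1$, but is too weak when $d\ge2$.
- It omits $M_3$ from the constant of the $h^{1/6}$ bound, which their proof takes from part (ii).

We use the standard parabolic Hölder spaces, as does the regularity theorem quoted in [HL]. Their notation section also lists the mixed derivatives $\partial_tDu$ and $\partial_tD^2u$. We neither need nor claim bounds on these.

### Previous work

Peng [P] proved convergence. For $d=1$ and $Y=0$, Song [S20] obtained the exponent $\alpha/2$ in the non-degenerate case, and Krylov [K20] obtained $\beta^2/(4+2\beta)$ in the degenerate case with $2+\beta$ moments. Song [S26] recently proved the bound $O(h^{1/2}(1+|\log h|))$ for $d=1$, $Y=0$, $\underline\sigma>0$ and Lipschitz data. In that case his rate is better than those considered here.

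The general theorem is due to [HL]. Blessing, Jiang, Kupper and Liang [BJKL] recover the exponent $1/6$ for Lipschitz data in a semigroup framework without viscosity solutions.

The proofs in [K20], [HL] and [BJKL] all compare the scheme with the differential equation. They therefore need time regularity of both $u$ and $u^h$, space-time mollification, and estimates on time derivatives of the mollified functions.

### What is new

We compare $S$ directly with $P_h$. These two operators have the same form, so time derivatives never appear, and one line, (6) below, gives both the upper and the lower bound. The proof of Theorem 1 needs no time regularity of the scheme, no comparison theorem, no stability of viscosity solutions and no relaxed limits.

The ingredients are classical. They are Lindeberg replacement in Trotter's operator form [T], Krylov's observation that averaging preserves supersolutions of convex equations [K97], and the exchange of scheme and equation [K97, BJ].

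Section 3 deduces (3) from the Evans–Krylov estimate (2). A reader who quotes that theory, as [HL] do, can skip Section 4. The proofs of it that I know, including the short one in [CS], use the Krylov–Safonov weak Harnack inequality. Section 4 replaces this by an explicit supersolution, (9). I have not found that argument in the literature.

## 2. Proof of Theorem 1

Sublinear expectations satisfy Hölder's inequality and $|\hat{\mathbb E}U-\hat{\mathbb E}V|\le\hat{\mathbb E}|U-V|$. Call $V$ *centred* if $\hat{\mathbb E}[\pm V]=0$. Adding a centred variable does not change an expectation.

The operators $S$ and $P_t$ are monotone and sublinear, and they commute with translations and with adding constants. Hence they increase neither $\|f-g\|$ nor $[f]_\beta$.

**Lemma 3 (one step).** *Let $f\in C^2$ and $\gamma\in(0,1]$. Suppose that $|\partial_e^2f|\le K$ and $|\partial_e^2f(x+se)-\partial_e^2f(x)|\le K'|s|^\gamma$ for all $x$, $s$ and unit vectors $e$. Then*
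$$\|Sf-P_hf\|\le\frac{5K'M_{2+\gamma}}{(1+\gamma)(2+\gamma)}\,h^{1+\gamma/2}+K(2\sigma\mu+\mu^2)\,h^{3/2}.$$

*Proof.* By Taylor's formula, $f(x+a+b)$ differs from $f(x)+Df(x)\cdot(a+b)+\frac12D^2f(x)a\cdot a$ by at most
$$\frac{K'|a|^{2+\gamma}}{(1+\gamma)(2+\gamma)}+K\big(|a||b|+\tfrac12|b|^2\big).$$
Take $a=\sqrt hX$ and $b=hY$. Since $X$ is centred,
$$\|Sf-f-hG(Df,D^2f)\|\le\frac{K'M_{2+\gamma}}{(1+\gamma)(2+\gamma)}\,h^{1+\gamma/2}+K\big(\sigma\mu+\tfrac12\mu^2\big)h^{3/2}. \tag{4}$$
It suffices to show that (4) also holds for $P_h$, with $4M_{2+\gamma}$ in place of $M_{2+\gamma}$. We have $\tilde{\mathbb E}|\xi|^2=G(0,2I)=\sigma^2$. The other moments come from (1) with $s=t=1$.

- We have $\sqrt2\,\tilde{\mathbb E}[p\cdot\xi]=2\tilde{\mathbb E}[p\cdot\xi]$ for all $p$, so $\xi$ is centred.
- We have $4\tilde{\mathbb E}|\zeta|^2\le2\tilde{\mathbb E}|\zeta|^2+2\tilde{\mathbb E}G(\zeta,0)$ and $G(p,0)\le\mu|p|$, so $\tilde{\mathbb E}|\zeta|^2\le\mu^2$.
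- Taylor's formula gives $|x+z|^3\le|x|^3+3|x|\,x\cdot z+3|x||z|^2+|z|^3$. Hence $2^{3/2}\tilde{\mathbb E}|\xi|^3\le2\tilde{\mathbb E}|\xi|^3+3\sigma^3$, so $\tilde{\mathbb E}|\xi|^3\le4\sigma^3$. Therefore $\tilde{\mathbb E}|\xi|^{2+\gamma}\le4\sigma^{2+\gamma}\le4M_{2+\gamma}$. ∎

We may assume $C_\phi=1$. We may also assume $m+\mu>0$, since otherwise $S$ and $P_t$ are the identity.

**Smoothing.** Let $Z$ be a classical standard Gaussian vector, and put
$$\varepsilon=\sqrt T\,(m+\mu)\,h^{1/6},\qquad Jf(x)=\mathbb Ef(x+\varepsilon Z).$$
If $[f]_\beta\le1$, $|e|=1$, $k\ge1$ and $\mathcal B\in\{S,P_h\}$, then
$$\|Jf-f\|\le d^{\beta/2}\varepsilon^\beta,\qquad \|\partial_e^kJf\|\le\sqrt{k!}\,\varepsilon^{\beta-k},\qquad \mathcal BJf\le J\mathcal Bf. \tag{5}$$

The first bound is immediate. For the second, write $Z=Ne+Z^\perp$ with $N=Z\cdot e$. The Hermite polynomial $\mathrm{He}_k(N)$ has mean $0$ and variance $k!$, and is independent of $Z^\perp$. So
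$$\partial_e^kJf(x)=\varepsilon^{-k}\,\mathbb E\big[\big(f(x+\varepsilon Z)-f(x+\varepsilon Z^\perp)\big)\mathrm{He}_k(N)\big],$$
and Cauchy–Schwarz applies.

The third is Jensen's inequality. If $Z$ is replaced by a finitely valued $Z_j$, it follows from sublinearity and translation invariance. Both sides converge uniformly when $\mathbb E|Z_j-Z|^\beta\to0$.

By Lemma 3 with $\gamma=1$, every $f$ with $[f]_\beta\le1$ satisfies
$$\|SJf-P_hJf\|\le\delta:=3\varepsilon^\beta h^{3/2}\Big(\frac{m^3}{\varepsilon^3}+\frac{2m\mu+\mu^2}{\varepsilon^2}\Big).$$
If $nh\le T$, the choice of $\varepsilon$ gives
$$n\delta\le3\varepsilon^\beta\,\frac{m^2+2m\mu+\mu^2}{(m+\mu)^2}=3\varepsilon^\beta.$$

**Comparison.** Let $\mathcal A,\mathcal B$ be $S,P_h$ *in either order*, and put $v_k=J\mathcal B^k\phi$. Since $[\mathcal B^k\phi]_\beta\le1$,
$$\boxed{\ \mathcal Av_k\le\mathcal Bv_k+\delta\le v_{k+1}+\delta.\ } \tag{6}$$
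By induction, $\mathcal A^nJ\phi\le J\mathcal B^n\phi+n\delta$. Remove $J$ from both sides by (5) and use both orders:
$$\|S^n\phi-P_{nh}\phi\|\le(2d^{\beta/2}+3)\,\varepsilon^\beta\qquad(nh\le T).$$
Finally, if $t=nh+s$ with $0\le s<h$, then
$$\|P_t\phi-P_{nh}\phi\|\le\|P_s\phi-\phi\|\le(\sigma\sqrt s+\mu s)^\beta\le\varepsilon^\beta.$$
The total error is at most $6d^{\beta/2}\varepsilon^\beta$. ∎

## 3. The rate in Theorem 2

Assume (2) and take $C_\phi=1$. Telescope as in [S20]. Use the Lipschitz bound for the term $k=0$, and Lemma 3 with $\gamma=\alpha$ for the others. For $nh\le T$,
$$\begin{aligned}
\|S^n\phi-P_{nh}\phi\|&\le\sum_{k=0}^{n-1}\|Su(kh)-P_hu(kh)\|\\
&\le2(\sigma+\mu)\sqrt h+Ch\sum_{k=1}^{n-1}\Big(\frac{M_{2+\alpha}h^{\alpha/2}}{(kh)^{(1+\alpha)/2}}+\frac{h^{1/2}}{(kh)^{1/2}}\Big)\\
&\le C(1+M_{2+\alpha})h^{\alpha/2},
\end{aligned}$$
because $t^{-(1+\alpha)/2}$ and $t^{-1/2}$ are integrable on $(0,T)$. Times between grid points add at most $(\sigma+\mu)\sqrt h$. This proves (3) for every $\alpha<1$ for which (2) holds. ∎

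## 4. The regularity in Theorem 2

### 4.1 An estimate for smooth solutions

Let $F(p,A)$ be smooth and convex, with $0<\lambda I\le F_A\le\Lambda I$ and $|F_p|\le\mu$. Let $v$ be a smooth solution of $v_t=F(Dv,D^2v)$, and put $H=D^2v$.

In this subsection constants depend only on $d,\lambda,\Lambda$. Matrices carry the inner product $A:B=\operatorname{tr}AB$ and its norm. We write $Q_r=[-r^2,0]\times\bar B_r$.

Let $a=F_A$ and $b=F_p$, evaluated along $v$, and set $L=\partial_t-a:D^2-b\cdot D$. Differentiating the equation and using convexity gives
$$L(Dv)=0,\qquad Lv_t=0,\qquad LH\ge0\ \text{ as a matrix}.$$
For a constant vector $p$ and a constant symmetric matrix $A$, put $g=Dv-p-Ax$. Then $Dg=H-A$ and $Lg=Ab$, so
$$2\lambda|H-A|^2\le2g\cdot Ab-L|g|^2\le2\Lambda|H-A|^2. \tag{7}$$
For $r,\kappa>0$, the rescaled function
$$v(t_0+r^2t,\ x_0+rx)/(\kappa r^2) \tag{8}$$
has Hessian $H/\kappa$. It solves an equation of the same type with $r\mu$ in place of $\mu$.

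The first lemma is Bernstein's classical argument; compare [CC, Chapter 9].

**Lemma 4.** *There is $C_0\ge1$ with the following property. If $\delta>0$, $\mu\le1$, $\mu|A|\le\delta$ and $|g|\le\delta$ in $Q_2$, then $|H-A|\le C_0\delta$ in $Q_1$.*

*Proof.* Let $\ell$ be either $v_t-F(p,A)$ or $(A-H)e\cdot e$ with $|e|=1$. Then $L\ell\le0$. In $Q_2$ we have $|v_t-F(p,H)|\le\mu|Dv-p|\le3\delta$, so $|\ell|\le C(|H-A|+\delta)$.

Take a smooth cutoff $\chi$ equal to $1$ on $Q_1$ and to $0$ on the parabolic boundary of $Q_2$. Where $\ell>0$, completing the square gives
$$L(\chi^2\ell^2)\le\ell^2L(\chi^2)-2\chi^2\,aD\ell\cdot D\ell-8\chi\ell\,aD\chi\cdot D\ell\le C\ell^2.$$
By (7), if $C_1$ and then $C_2$ are large, the function
$$\Phi=\chi^2\ell_+^2+C_1|g|^2-C_2\delta^2t$$
satisfies $L\Phi<0$ where $\ell>0$. So $\chi\ell_+=0$ at a maximum point of $\Phi$ in $Q_2$. Hence $\Phi\le C\delta^2$, and $\ell\le C\delta$ in $Q_1$.

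The second choice of $\ell$ gives $E:=H-A+C\delta I\ge0$ in $Q_1$. The first gives $\lambda\operatorname{tr}E\le F(p,A+E)-F(p,A)\le C'\delta$. Since $|E|\le\operatorname{tr}E$, the lemma follows. ∎

The next lemma takes the place of the Harnack inequality.

**Lemma 5.** *There are $R\ge4$ and $\eta\in(0,1)$ with the following property. Suppose that $|H-A_0|\le1$ in $Q_R$ for a symmetric matrix $A_0$ with $\mu(1+|A_0|)\le\eta$. Suppose also that $\psi=|I+A_0-H|^2$ satisfies*
$$\max_{Q_R}\psi\le\max_{Q_1}\psi+\eta.$$
*Then $\operatorname{osc}_{Q_1}H\le\frac12$.*

*Proof.* Put $\delta=1/(4C_0)$, $C_3=2d\Lambda+3$ and $R=16(1+C_3)/\delta$. We choose $\eta\le1/R$ in Step 2.

Let $z_0=(t_0,x_0)$ maximise $\psi$ over $Q_1$. Take $A=H(z_0)$ and choose $p$ so that $g(z_0)=0$. Then $\mu|A|\le\eta$ and $|Dg|\le2$ in $Q_R$. By Lemma 4 it suffices to prove that $|g|\le\delta$ in $Q_2$.

*Step 1: a supersolution that is small at $z_0$.* Let $B=I+A_0-A\ge0$. The hypothesis on $\psi$ says that $|B-(H-A)|^2\le|B|^2+\eta$, that is,
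$$|H-A|^2\le W:=\eta+2B:(H-A)\quad\text{in }Q_R.$$
Since $B\ge0$ and $LH\ge0$, we have $LW\ge0$. By (7), $L|g|^2\ge-|g|^2-\eta^2-2\Lambda W$. Therefore
$$U=e^t|g|^2+(t+4)(2\Lambda W+\eta^2) \tag{9}$$
satisfies $U\ge0$ and $LU\ge0$ on $[-4,0]\times\bar B_R$. Moreover $U(z_0)\le C\eta$.

*Step 2: $|g(-4,y)|\le\delta/2$ for $|y|\le R-1$.* Suppose this fails at $y$, and put $\rho=\delta/8$. Then $|g(-4,\cdot)|\ge\delta/4$ on $B_\rho(y)$.

We use the usual barrier from the strong maximum principle. Let $c(t)$ be affine with $c(-4)=y$ and $c(t_0)=x_0$, and put $q=\rho^2-|x-c(t)|^2$. The tube $\{q\ge0,\ -4\le t\le t_0\}$ lies in $Q_R$, and $|c'|\le R$. In the tube,
$$L(q^2)\le Cq-8\lambda(\rho^2-q)\le Kq^2$$
for a large $K$ independent of $\eta$.

Thus $e^{-4-K(t+4)}q^2$ is a subsolution. It lies below $U$ on the base and side of the tube. The maximum principle gives $e^{-4-4K}\rho^4\le U(z_0)\le C\eta$. We fix $\eta$ so small that this is false.

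*Step 3: later times.* For $|e|=1$, consider on $[-4,0]\times\bar B_{R-1}$ the function
$$w=e\cdot g-\tfrac2R\big(|x|^2+C_3(t+4)\big).$$
We have $Lw\le\eta+\frac2R(2d\Lambda+2\mu R-C_3)<0$. On the side, the outward derivative of $w$ is at most $2-4(R-1)/R<0$. So $w$ attains its maximum at $t=-4$, where $w\le\delta/2$. Hence $|g|\le\delta/2+8(1+C_3)/R=\delta$ in $Q_2$. ∎

**Proposition 6.** *There is $\alpha\in(0,1)$ with the following property. If $\mu\le1$ and $|Dv|\le1$ in $Q_2$, then $|H|\le C_0$ in $Q_1$ and $\omega(r):=\operatorname{osc}_{Q_r}H\le Cr^\alpha$ for $r\le1$.*

*Proof.* The first claim is Lemma 4 with $p=0$ and $A=0$.

Let $j=\lceil4d/\eta\rceil$ and $\theta=R^{-j}$. For $r\le\eta/2$ put
$$\kappa=\omega(r)+2C_0r/\eta,\qquad A_0=H(0,0)/\kappa.$$
Then $r(1+|A_0|)\le\eta$. In $Q_r$ we have $|H/\kappa-A_0|\le1$, so $\psi=|I+A_0-H/\kappa|^2$ takes values in $[0,4d]$.

By pigeonhole, some $s\in\{r/R,\dots,r/R^j\}$ satisfies $\max_{Q_{Rs}}\psi\le\max_{Q_s}\psi+\eta$. Rescale by (8) with $s$ and $\kappa$, and apply Lemma 5:
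$$\omega(\theta r)\le\omega(s)\le\tfrac12\kappa=\tfrac12\omega(r)+C_0r/\eta.$$
Since $\theta\le1/4$, iteration gives $\omega(\theta^k\eta/2)\le C2^{-k}$. Take $\alpha=\log2/\log(1/\theta)$. ∎

### 4.2 Passage to $u$

Take $C_\phi=1$, $\lambda=\underline\sigma^2/2$ and $\Lambda=\sigma^2/2$. Sublinearity shows that $G$ is convex, is $\mu$-Lipschitz in $p$, and satisfies
$$\lambda\operatorname{tr}E\le G(p,A+E)-G(p,A)\le\Lambda\operatorname{tr}E\qquad(E\ge0).$$
Given $\epsilon>0$, mollify $G$ and subtract a constant. This gives $F$ as in Section 4.1, with bounded derivatives of all positive orders, $F(0,0)=0$ and $\|F-G\|\le\epsilon$. Likewise choose $\phi_\epsilon\in C_b^\infty$ with $\|\phi_\epsilon-\phi\|\le\epsilon$ and $|D\phi_\epsilon|\le1$. Consider
$$v_t=F(Dv,D^2v),\qquad v(0)=\phi_\epsilon. \tag{10}$$
Write $\mathcal C=C_b^{1+\alpha/2,2+\alpha}$.

*Uniform bounds.* Let $v$ be a $C_b^\infty$ solution on $[0,T']\times\mathbb R^d$, where $T'\le T$. The maximum principle gives $\|v\|\le\|\phi_\epsilon\|$ and $|Dv|\le1$. Apply Proposition 6 at each point with $t\ge\tau$, using (8) with $r=\sqrt\tau/(2+\mu\sqrt T)$ and $\kappa=1/r$. On $[\tau,T']\times\mathbb R^d$ we get
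$$\|D^2v\|\le C\tau^{-1/2},\qquad[D^2v]_{\alpha/2,\alpha}\le C\tau^{-(1+\alpha)/2}, \tag{11}$$
with $C=C(d,\lambda,\Lambda,\mu,T)$.

The equation now bounds $v_t$. By interpolation $Dv$ is $\frac12$-Hölder in time, so the equation also bounds the Hölder seminorm of $v_t$. Hence $v$ is bounded in $\mathcal C([\tau,T']\times\mathbb R^d)$, uniformly in $\epsilon\le1$ and $T'$.

*Existence.* This is a standard consequence of the linear Schauder theorem [LSU, Chapter IV, Theorem 5.1]: on a finite strip, if $a,b\in C_b^{\alpha/2,\alpha}$ and $a\ge\lambda I$, then $w\mapsto(Lw,w(0))$ is an isomorphism from $\mathcal C$ onto $C_b^{\alpha/2,\alpha}\times C_b^{2+\alpha}$.

Indeed, by the inverse function theorem, the map $w\mapsto w_t-F(Dw,D^2w)$ on $\{w\in\mathcal C:w(0)=\phi_\epsilon\}$ has open range in $C_b^{\alpha/2,\alpha}$. The image $f$ of $\phi_\epsilon+tF(D\phi_\epsilon,D^2\phi_\epsilon)$ is in $C_b^\infty$ and vanishes at $t=0$. So the range contains $f((t-s)_+,x)$ for small $s>0$. Its preimage solves (10) on $[0,s]$.

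Solutions in $\mathcal C$ are unique by the maximum principle. They belong to $C_b^\infty$, by the Schauder theorem applied repeatedly to difference quotients. If the maximal existence time were some $T^*\le T$, the uniform bounds would extend $v$ in $\mathcal C$ up to $T^*$, and we could restart there. So $v$ exists on $[0,T]$.

*The limit.* By (4) for $P_s$, we have $\|P_sv(t)-v(t+s)\|\le\epsilon s+O(s^{3/2})$, uniformly in $t$. Telescoping and letting $s\to0$ gives $\|v(t)-P_t\phi\|\le\epsilon(1+T)$. So $v\to u$ uniformly as $\epsilon\to0$.

By Arzelà–Ascoli, $u$ inherits the bounds in $\mathcal C([\tau,T]\times\mathbb R^d)$ and (11). This proves (2) and completes the proof of Theorem 2. ∎

## 5. Why part (iii) needs correcting

In these examples the expectation is classical, $Y=0$, and signs are fair.

**(a) Regularity fails at $t=0$.** Take $d=1$, $X=\pm1$ and $\phi=\min(|x|,1)$. Then $u_{xx}(t,0)\sim\sqrt{2/(\pi t)}$ as $t\to0$.

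**(b) Non-degeneracy is needed in every direction.** Take $d=2$, $X=(\pm1,0)$ and $\phi=\min(|x_2|,1)$. Then $-\mathbb E[-|X|^2]=1$, but $u(t)=\phi$ is never $C^1$.

**(c) The exponent $1/6$ needs the third moment.** We use a three-point law of the kind suggested at the end of [K20]. Fix $q\in(2,3]$, $h=1/n$ and $l=h^{1/2-1/q}$.

Let $X_2=\pm n^{1/q}$ with probability $1/(2n)$ each, and $X_2=0$ otherwise. Let $X_1=\pm\sqrt{1-l^2}$. Then $X=(X_1,X_2)$ has $\mathbb E|X|^2=1$ and $M_q\le8$.

Take $\phi(x)=\operatorname{dist}(x_2,l\mathbb Z)^\beta$, so that $[\phi]_\beta\le1$. The second coordinate of the walk stays in $l\mathbb Z$, while $\xi_2$ is distributed as $lN$ with $N$ standard normal. Hence
$$u(1,0)-u^h(1,0)=h^{\beta(1/2-1/q)}\,\mathbb E\big[\operatorname{dist}(N,\mathbb Z)^\beta\big].$$
For $\beta=1$ and $q=2+\alpha<3$, the exponent is below $1/6$. So, under the printed hypothesis, a bound on $M_{2+\alpha}$ cannot control the constant.

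For $q=3$, the same example shows that the exponent $\beta/6$ in Theorem 1 is optimal among estimates that are uniform under bounds on $C_\phi$, $m$ and $\mu$.
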